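# Limiting aspects of non-convex $\mathrm{TV}^\varphi$ models by rounding of grey levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Non-convex total variation models penalise an image $u$ by $\int\varphi(|\nabla u|)\,dx$, typically with $\varphi(t)=t^q$ and $q\in(0,1)$. Hintermüller, Valkonen and Wu proved that, for such sublinear energies, the weak\* lower semicontinuous envelope of this functional vanishes on all of $\mathrm{BV}(\Omega)$. We give a short proof: round the values of a smooth approximation of $u$, and choose the rounding thresholds by averaging. The proof uses no fine properties of BV functions and works on every open set. The same approximating sequence identifies the envelope for concave energies of linear growth. We also include a direct proof of the companion theorem for piecewise constant functions.

## 1 Introduction

Let $\Omega\subset\mathbb R^m$ be an image domain and $\varphi:[0,\infty)\to[0,\infty)$ an energy. Non-convex total variation regularisation comes in two forms. The *continuous model* is

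$$
E_{\mathrm c}(u):=\int_\Omega\varphi(|\nabla u(x)|)\,dx,\qquad(u\in C^1(\Omega)),\tag{1.1}
$$

and the *discrete model*, which charges the jumps of $u$, is

$$
E_{\mathrm d}(u):=\int_{J_u}\varphi(|u^+-u^-|)\,d\mathcal H^{m-1},\qquad(u\text{ piecewise constant}).\tag{1.2}
$$

Hintermüller, Valkonen and Wu [8] extended both to $\mathrm{BV}(\Omega)$ by weak\* relaxation. Their central result [8, Theorem 4.1] is that the extension of (1.1) is identically zero for sublinear energies such as $\varphi(t)=t^q$, $q\in(0,1)$. Our purpose is to simplify the proof of this theorem.

Let us first look at the ramp $u(x)=x$ on $\Omega=(0,1)$. Replace it by a continuous staircase with $k$ steps, each rising by $1/k$ over an interval of length $\delta/k$. The staircase is within $1/k$ of $u$ and has total variation one. Its derivative is $1/\delta$ on a set of measure $\delta$, and zero elsewhere. For $\varphi(t)=t^q$, its energy is therefore $\delta^{1-q}$, which tends to zero with $\delta$. This one-dimensional mechanism is classical. It lies behind the pathologies of $W^{1,q}$ for $q<1$ found by Douady and Peetre [10], and behind non-attainment in non-convex signal smoothing [6].

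For a general image, the difficulty is to concentrate the gradient on a small set while keeping the total variation bounded, as weak\* convergence requires. In [8] this is done through a detailed analysis of mollified singular measures, followed by piecewise constant approximation.

We instead build the staircase in the *range* of the image, which is one-dimensional whatever $\Omega$ may be. Composition with a staircase multiplies the gradient by the slope of the staircase. That slope is zero for most shifts of the staircase, and its mean over all shifts is at most one. These two observations make up the proof.

The ingredients are familiar. Shifting a quantiser at random is the dithering of Roberts [11]. Slicing a BV function along its levels is standard in arguments based on the coarea formula; see [3] and, for strict approximation, [9]. Our contribution is to combine a shift with a smooth staircase, so that the theorem reduces to a pointwise inequality.

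Section 2 lists the textbook facts that we use. Section 3 treats the discrete model for completeness, following Alberti and Mantegazza [2]. The main proof is in Section 4, which is independent of Section 3. We compare it with other approaches in Section 5, and conclude in Section 6.

## 2 Notation and preliminaries

Throughout, $\Omega\subset\mathbb R^m$ is an arbitrary non-empty open set. We write $\mathcal L^m$ for Lebesgue measure, $\mathcal H^{m-1}$ for Hausdorff measure, and $\|\cdot\|_1$ for the norm of $L^1(\Omega)$. When the limits exist, we set

$$
\varphi_0:=\lim_{t\searrow0}\varphi(t)/t,\qquad\varphi^\infty:=\lim_{t\nearrow\infty}\varphi(t)/t.
$$

The space $\mathrm{BV}(\Omega)$ consists of the $u\in L^1(\Omega)$ whose distributional gradient $Du$ is a finite measure, and $\mathrm{TV}(u):=|Du|(\Omega)$. Weak\* convergence $u^k\overset{*}{\rightharpoonup}u$ means that $u^k\to u$ in $L^1(\Omega)$ and $Du^k\overset{*}{\rightharpoonup}Du$ as measures. It is *strict* if also $\mathrm{TV}(u^k)\to\mathrm{TV}(u)$.

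For the continuous model we need only two basic facts.

**(A) Semicontinuity** [3, Propositions 3.6 and 3.13]. If $u^k,u$ are scalar or vector-valued BV functions and $u^k\to u$ in $L^1$, then $\mathrm{TV}(u)\le\liminf_k\mathrm{TV}(u^k)$. If moreover $\sup_k\mathrm{TV}(u^k)<\infty$, then $u^k\overset{*}{\rightharpoonup}u$.

**(B) Smooth approximation** [4], [3, Theorem 3.9]. For every $u\in\mathrm{BV}(\Omega)$ there are $w^k\in C^\infty(\Omega)\cap W^{1,1}(\Omega)$ with $\|w^k-u\|_1\to0$ and $\|\nabla w^k\|_1\to\mathrm{TV}(u)$.

The rest of this section is used only for the discrete model. We denote by $J_u$ the jump set of $u$, by $u^\pm$ the traces on it, and by $\tilde u$ the approximate limit of $u$. The *diffuse part* $\widetilde Du$ is the restriction of $Du$ to $\Omega\setminus J_u$, that is, the sum of the absolutely continuous and Cantor parts.

**(C) Chain rule** [3, Theorem 3.96]. Let $f\in C^1(\mathbb R;\mathbb R^2)$ be Lipschitz with $f(0)=0$, and let $u\in\mathrm{BV}(\Omega)$. Then $f\circ u\in\mathrm{BV}(\Omega;\mathbb R^2)$ and, with Euclidean norms on vectors and matrices,

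$$
\mathrm{TV}(f\circ u)=\int_\Omega|f'(\tilde u)|\,d|\widetilde Du|+\int_{J_u}|f(u^+)-f(u^-)|\,d\mathcal H^{m-1}.
$$

## 3 The limit of the discrete $\mathrm{TV}^\varphi$ model

**Definition 3.1.** Let $\mathrm{pwc}(\Omega):=\{u\in\mathrm{BV}(\Omega):\widetilde Du=0\}$. For $u\in\mathrm{BV}(\Omega)$, set

$$
\mathrm{TV}^\varphi_{\mathrm d}(u):=\inf\Bigl\{\liminf_{k\to\infty}E_{\mathrm d}(u^k):u^k\in\mathrm{pwc}(\Omega),\ u^k\overset{*}{\rightharpoonup}u\Bigr\}.
$$

The following contains [8, Theorem 3.1].

**Theorem 3.1.** *Let $\varphi:[0,\infty)\to[0,\infty)$ be non-decreasing with $\varphi_0=\infty$. Then $\mathrm{TV}^\varphi_{\mathrm d}(u)=\infty$ for every $u\in\mathrm{BV}(\Omega)\setminus\mathrm{pwc}(\Omega)$.*

In [8] this is deduced from the SBV compactness theorem. Alberti and Mantegazza [2] prove that theorem by inserting oscillating functions into the chain rule. In the present case, their idea takes only a few lines.

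*Proof.* The assumptions give $\varphi>0$ on $(0,\infty)$ and

$$
\omega(h):=\sup_{0<t\le2h}t/\varphi(t)\to0,\qquad(h\searrow0).
$$

Let $f_h(t):=h\,(\sin(t/h),\,1-\cos(t/h))$. Then $f_h(0)=0$ and $|f_h'|=1$. Since $\varphi$ is non-decreasing,

$$
|f_h(a)-f_h(b)|\le\min\{|a-b|,2h\}\le\omega(h)\,\varphi(|a-b|),\qquad(a,b\in\mathbb R).
$$

If $\mathrm{TV}^\varphi_{\mathrm d}(u)<\infty$, there are $u^k\in\mathrm{pwc}(\Omega)$ with $u^k\to u$ in $L^1$ and $E_{\mathrm d}(u^k)\le M<\infty$. Then $f_h\circ u^k\to f_h\circ u$ in $L^1$. Using (C), (A), and (C) again, we obtain

$$
|\widetilde Du|(\Omega)\le\mathrm{TV}(f_h\circ u)\le\liminf_{k\to\infty}\mathrm{TV}(f_h\circ u^k)\le\omega(h)M.
$$

Letting $h\searrow0$ gives $u\in\mathrm{pwc}(\Omega)$. ∎

## 4 The limit of the continuous $\mathrm{TV}^\varphi$ model

**Definition 4.1.** For a Borel energy $\varphi$ and $u\in\mathrm{BV}(\Omega)$, set

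$$
\mathrm{TV}^\varphi_{\mathrm c}(u):=\inf\Bigl\{\liminf_{k\to\infty}E_{\mathrm c}(u^k):u^k\in C^1(\Omega)\cap\mathrm{BV}(\Omega),\ u^k\overset{*}{\rightharpoonup}u\Bigr\}.
$$

We can now state the main theorem.

**Theorem 4.1.** *Let $\Omega\subset\mathbb R^m$ be open, and let $\varphi:[0,\infty)\to[0,\infty)$ be non-decreasing with $\varphi(0)=0$ and $\varphi^\infty=0$. Then*

$$
\mathrm{TV}^\varphi_{\mathrm c}(u)=0,\qquad(u\in\mathrm{BV}(\Omega)).
$$

**Remark 4.1.** In [8, Theorem 4.1], the energy is also continuous and subadditive, and $\partial\Omega$ is Lipschitz. The normalisation $\varphi(0)=0$ is not written in the definition of the energy class there, but it is used in the proof, and it is necessary. Without it, Theorem 4.1 applied to $\varphi-\varphi(0)$ gives $\mathrm{TV}^\varphi_{\mathrm c}\equiv\varphi(0)\mathcal L^m(\Omega)$.

The proof rests on one construction, which does not involve $\varphi$. For $k=1,2,\ldots$, let

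$$
\psi_k(t):=\begin{cases}0,&t=0,\\ t+k,&t>0.\end{cases}
$$

**Lemma 4.1.** *For every $u\in\mathrm{BV}(\Omega)$ there are $u^k\in C^\infty(\Omega)\cap W^{1,1}(\Omega)$ with $u^k\overset{*}{\rightharpoonup}u$ and*

$$
\limsup_{k\to\infty}\int_\Omega\psi_k(|\nabla u^k|)\,dx\le\mathrm{TV}(u).\tag{4.1}
$$

*Proof.* Take $w^k$ from (B), fix $k$, and write $w:=w^k$. Choose a non-decreasing $H\in C^\infty(\mathbb R)$ with $H=0$ on $(-\infty,0]$ and $H=1$ on $[k^{-3},\infty)$. The staircase

$$
S(t):=\sum_{j=1}^\infty H(t-j)
$$

is smooth and non-decreasing, vanishes for $t\le1$, and satisfies $t-2\le S(t)\le\max\{t,0\}$. For each shift $s\in[0,1]$, define the rounded image

$$
v_s:=\frac{\operatorname{sign}w}{k}\,S(k|w|-s).
$$

It vanishes on the open set $\{|w|<1/k\}$, and is therefore smooth also at the zeros of $w$. Moreover,

$$
|v_s-w|\le\min\{|w|,3/k\},\qquad|\nabla v_s|=S'(k|w|-s)\,|\nabla w|.\tag{4.2}
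$$

We now average over $s$. For every $t\ge0$,

$$
\int_0^1S'(t-s)\,ds=S(t)-S(t-1)=H(t-1)\le1,\tag{4.3}
$$

$$
\mathcal L^1\bigl(\{s\in[0,1]:S'(t-s)\ne0\}\bigr)\le k^{-3}t.\tag{4.4}
$$

Indeed, the set in (4.4) is empty for $t\le1$. Its measure never exceeds $k^{-3}$, because $S'$ vanishes outside $\mathbb Z+[0,k^{-3}]$. Taking $t=k|w(x)|$, we obtain from (4.2)–(4.4) that

$$
\int_0^1\psi_k(|\nabla v_s(x)|)\,ds\le|\nabla w(x)|+\frac{|w(x)|}{k},\qquad(x\in\Omega).\tag{4.5}
$$

Integrate over $\Omega$. By Tonelli's theorem, there is a shift $s$ for which $u^k:=v_s$ satisfies

$$
\int_\Omega\psi_k(|\nabla u^k|)\,dx\le\|\nabla w^k\|_1+\frac{\|w^k\|_1}{k}.
$$

The right-hand side tends to $\mathrm{TV}(u)$. This proves (4.1), and shows that $\|\nabla u^k\|_1$ is bounded. Finally, by (4.2) and dominated convergence,

$$
\|u^k-u\|_1\le2\|w^k-u\|_1+\int_\Omega\min\{|u|,3/k\}\,dx\to0.
$$

Hence $u^k\overset{*}{\rightharpoonup}u$ by (A). ∎

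*Proof of Theorem 4.1.* Let $\sigma>\varphi^\infty$, and choose $T$ such that $\varphi(t)\le\sigma t$ for $t\ge T$. Then $\varphi(t)\le\sigma t+\varphi(T)$ for all $t$. Since $\varphi(0)=0$, we have $\varphi\le\sigma\psi_k$ whenever $k\ge\varphi(T)/\sigma$. The sequence of Lemma 4.1 thus gives

$$
\mathrm{TV}^\varphi_{\mathrm c}(u)\le\limsup_{k\to\infty}E_{\mathrm c}(u^k)\le\sigma\,\mathrm{TV}(u).\tag{4.6}
$$

Let $\sigma\searrow\varphi^\infty=0$. ∎

The result for linear growth, [8, Theorem 4.2], follows as well, again on any open set.

**Theorem 4.2.** *Let $\varphi:[0,\infty)\to[0,\infty)$ be concave with $\varphi(0)=0$ and $0<\varphi^\infty<\infty$. Then*

$$
\mathrm{TV}^\varphi_{\mathrm c}(u)=\varphi^\infty\,\mathrm{TV}(u),\qquad(u\in\mathrm{BV}(\Omega)).
$$

*Proof.* A non-negative concave function on $[0,\infty)$ is non-decreasing. The derivation of (4.6) therefore applies for every $\sigma>\varphi^\infty$, which gives the upper bound. By concavity, $\varphi(t)\ge\varphi^\infty t$. Thus $E_{\mathrm c}\ge\varphi^\infty\mathrm{TV}$ on $C^1(\Omega)\cap\mathrm{BV}(\Omega)$, and (A) gives the lower bound. ∎

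**Remark 4.2.** By (4.1) and (A), the sequence of Lemma 4.1 converges strictly. Theorems 4.1 and 4.2 therefore remain true with strict convergence in Definition 4.1. For a given $u$, this one sequence attains the infimum for all the energies in both theorems.

## 5 Discussion

The proof of Theorem 4.1 in [8] starts from the bound $\mathrm{TV}^\varphi_{\mathrm c}(u)\le\int_\Omega\varphi(|\nabla u|)\,dx$, where $\nabla u$ is the density of the absolutely continuous part of $Du$. To obtain it, $u$ is extended by means of the trace theorem and then mollified. The absolutely continuous part is estimated by almost uniform convergence and the reverse Fatou inequality. The singular part is estimated by the theorems of Besicovitch and Egorov. Three further passages to the limit follow: an exhaustion of the domain, the piecewise constant approximation of [5], and smooth approximation.

Of these steps we keep only the last, which is (B). It does not contain the difficulty. For smooth $u$ one may take $w^k=u$, and the whole decrease of energy comes from (4.5).

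There are other possible routes. The argument of [8] can be shortened by mollifying the averages of $u$ over a grid of cubes. This still needs an extension across $\partial\Omega$ and an estimate for the variation of the averages. For $m\ge2$ it also loses the sharp constant required in Theorem 4.2. Alternatively, one may start from general relaxation theory [7, Chapter X], since the convex envelope of $\xi\mapsto\varphi(|\xi|)$ is zero, or cancel the gradient outside a small set by Alberti's Lusin-type theorem [1]. In both cases the essential construction is left to a more elaborate theorem.

The choice of a shift in our proof cannot simply be omitted. On $\Omega=(0,\pi)$, the functions $w^k(x)=k^{-1}+k^{-4}\sin^2(k^3x)$ converge strictly to zero, with $\mathrm{TV}(w^k)=2/k$. Their unshifted roundings $v_0$ go from $0$ to $1/k$ and back $k^3$ times. These have total variation $2k^2$, and so do not converge weakly\*.

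## 6 Conclusion

The limits of both non-convex models can be found by composing the image with a function of one variable. For the continuous model, a shifted smooth staircase confines the gradient to a set of vanishing measure, with asymptotically no increase in total variation. Only the slope of $\varphi$ at infinity then contributes to the energy. This gives $\mathrm{TV}^\varphi_{\mathrm c}\equiv0$ for sublinear energies and $\mathrm{TV}^\varphi_{\mathrm c}=\varphi^\infty\mathrm{TV}$ for concave ones, on every open set.
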